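\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{facts}{Facts}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof for the generalized Curie-Weiss model]{A short proof of weak convergence for the generalized Curie-Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leplaideur and Watbled proved that, for a H\"older potential on $\{-1,+1\}^{\N}$, the quadratic free energy has finitely many maximizers, and that the Gibbs measures of the generalized Curie-Weiss model converge to an explicit combination of the corresponding conformal measures. We give a short proof of the whole theorem, including the weights at degenerate maxima. The main observation is that the relative error in Ruelle's theorem decreases with time, so Dini's theorem makes it small uniformly in the parameter. No estimate on the spectral gap is needed. Neither are tail bounds on the transfer operator, a separate treatment of degenerate maxima, or the duality between entropy and pressure.
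\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background, motivation and result}

In the Curie-Weiss model the energy is proportional to the square of the total spin (see \cite{Ellis,EN,ENR}). Leplaideur and Watbled \cite{LW1} replaced the total spin by the Birkhoff sum of an arbitrary H\"older function. Their main result, \cite[Theorem 2]{LW1}, has two halves. The first describes the invariant measures that maximize the entropy plus a multiple of the square of an integral. The second identifies the limit of the finite-volume Gibbs measures.

The first half has since been generalized by Buzzi, Kloeckner and Leplaideur \cite{BKL}, using Legendre duality, and by Bru, de Siqueira Pedra and Lopes \cite{BPL1,BPL2}, using Bogoliubov's linearization. The second half is more delicate. When several phases coexist, their weights depend on the subexponential factors in the partition function, which large deviations do not see. The later proofs of this half known to us, in \cite{LW2} and \cite{BPL1}, adapt the argument of \cite{LW1} to other settings.

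The aim of this note is to prove both halves (Theorem \ref{thm}) with less. We keep the starting point of \cite{LW1}, a Gaussian linearization that brings in the transfer operator. The estimates that follow it there are replaced by a monotonicity argument and one application of dominated convergence.

\subsection{Precise setting and statement}

\subsubsection{The dynamical setting}

Let $\Sigma=\{-1,+1\}^{\N}$, with the shift $\sigma$ and the distance $d(x,y)=2^{-\min\{n\,:\,x_n\ne y_n\}}$. We write $m(f)$ for $\int f\,dm$, and $wx$ for the word $w$ followed by the sequence $x$. Fix a H\"older continuous function $\psi:\Sigma\to\R$, and set $S_n\psi=\sum_{k=0}^{n-1}\psi\circ\sigma^k$.

For $\xi\in\R$, the \emph{pressure} of $\xi\psi$ is
\begin{equation}\label{eq-pressure}
\CP(\xi\psi)=\sup_m\,\{h_m+\xi\, m(\psi)\},
\end{equation}
where $m$ runs over the $\sigma$-invariant probabilities and $h_m\in[0,\log2]$ is the entropy of $m$. The \emph{transfer operator} and its rescaled version act on $C(\Sigma)$ by
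$$\CL_\xi f(x)=\sum_{\sigma y=x}e^{\xi\psi(y)}f(y),\qquad R_\xi=e^{-\CP(\xi\psi)}\CL_\xi .$$
They are positive operators, and they depend continuously on $\xi$ in operator norm. We use the following textbook results and nothing else from ergodic theory.

\begin{facts}\leavevmode
\begin{enumerate}
\item[(F1)] For each $\xi\in\R$ there are a probability $\nu_\xi$ and a continuous function $H_\xi>0$ such that $\nu_\xi\circ R_\xi=\nu_\xi$, $R_\xi H_\xi=H_\xi$, $\nu_\xi(H_\xi)=1$, and
$$\lim_{n\to\infty}\|R_\xi^nf-\nu_\xi(f)H_\xi\|_\infty=0\quad\text{for every }f\in C(\Sigma).$$
\item[(F2)] The measure $\wt\mu_\xi=H_\xi\nu_\xi$ is the unique invariant probability that attains the supremum in \eqref{eq-pressure}.
\item[(F3)] The function $\xi\mapsto\CP(\xi\psi)$ is real-analytic on $\R$. The maps $\xi\mapsto H_\xi$ and $\xi\mapsto\nu_\xi$ are continuous, for the uniform and the weak topology respectively.
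\end{enumerate}
\end{facts}

For (F1), which is Ruelle's theorem, and (F2), see \cite[Theorems 1.7 and 1.22]{Bowen} or \cite[Theorems 2.2 and 3.5]{PP}. For analyticity see \cite[Proposition 4.7]{PP}. The continuity statement is classical as well, and Remark \ref{rem-cont} recalls how it follows from (F1). As in \cite{LW1}, $\nu_\xi$ is called the \emph{conformal measure} of $\xi\psi$, and $\wt\mu_\xi$ its equilibrium state or \emph{dynamical Gibbs measure}.

\subsubsection{The generalized Curie-Weiss model}

Let $\PP$ be the uniform product measure on $\Sigma$, and let $\beta>0$. The \emph{probabilistic Gibbs measures} of the model are
$$d\mu_{n,\beta}=\frac1{Z_{n,\beta}}\,e^{\frac{\beta}{2n}(S_n\psi)^2}\,d\PP ,$$
where $Z_{n,\beta}$ makes the total mass equal to $1$. The \emph{quadratic free energy} of an invariant probability $m$ and the \emph{quadratic pressure} are
$$E(m)=h_m+\frac\beta2\,m(\psi)^2,\qquad \CP_2(\beta\psi)=\sup_mE(m).$$
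Both halves of the theorem are expressed through the auxiliary function
$$\varphi(t)=\CP(\beta t\psi)-\frac\beta2\,t^2,\qquad t\in\R .$$

\begin{theorem}[Leplaideur and Watbled]\label{thm}
Let $\psi$ be H\"older continuous and let $\beta>0$.
\begin{enumerate}
\item The function $\varphi$ attains its maximum $M$, and does so at finitely many points $t_1<\dots<t_J$. Each $t_j$ is a zero of $M-\varphi$ of finite even order $k_j$.
\item We have $\CP_2(\beta\psi)=M$. Exactly $J$ invariant probabilities maximize the quadratic free energy, namely $m_j=\wt\mu_{\beta t_j}$ for $1\le j\le J$.
\item Let $K=\max_jk_j$, and set
$$b_j=\begin{cases}|\varphi^{(K)}(t_j)|^{-1/K}\;\PP(H_{\beta t_j})&\text{if }k_j=K,\\[2pt] 0&\text{if }k_j<K,\end{cases}
\qquad c_j=\frac{b_j}{b_1+\dots+b_J}.$$
Then $\mu_{n,\beta}$ converges weakly to $\sum_{j=1}^Jc_j\,\nu_{\beta t_j}$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

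The two formulas for the weights in \cite{LW1} are the cases $K=2$ and $K>2$ of this one. The classical model is $\psi(x)=x_0$. There $H_\xi=1$ and $\varphi(t)=\log(2\cosh\beta t)-\beta t^2/2$, which has one maximum if $\beta\le1$, and two symmetric maxima, each of weight $1/2$, if $\beta>1$.

\subsubsection{Comparison with earlier proofs}

The proof differs from that of \cite{LW1} in four places.

\smallskip
$\bullet$ The convergence in (F1) has to be integrated over the parameter, so it must be made uniform. In \cite{LW1} this is done with the spectral decomposition of $\CL_\xi$ on H\"older functions and a semicontinuity theorem for its spectral gap. Lemma \ref{lem-dini} uses positivity and Dini's theorem instead, and applies directly to continuous test functions. This is the main simplification. The monotonicity involved is a familiar property of Markov operators, used for a fixed potential in Walters's proof of Ruelle's theorem \cite{Walters}. Spectral theory remains only behind the analyticity of the pressure, which \cite{LW1} also uses.

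\smallskip
$\bullet$ The Hubbard-Stratonovich identity used in \cite{LW1} is an integral over $\R$, whose tails must then be controlled through the growth of $\CL_\xi^n$. We integrate over a compact interval from the start, at the cost of a factor between $1-1/(n\beta)$ and $1$.

\smallskip
$\bullet$ In \cite{LW1} Laplace's formula is quoted for non-degenerate maxima, then for degenerate ones, and the contributions are compared. Lemma \ref{lem-scale} views all maxima at the single scale $n^{-1/K}$ and quotes no asymptotic formula. Such rescalings, and the selection of the flattest maxima, go back to Ellis, Newman and Rosen \cite{EN,ENR} for independent spins.

\smallskip
$\bullet$ For part (2), \cite{LW1} introduces the entropy spectrum of $\psi$, and uses Fenchel-Legendre duality and the formula for the derivative of the pressure. We only complete a square. This idea is not new: it is the quadratic case of Bogoliubov's linearization, brought to this subject in \cite{BPL1,BPL2}.

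\subsection{Plan of the paper}

Section \ref{sec-proof} opens with part (1). Part (3) is proved in Subsection \ref{sub-conv} and part (2) in Subsection \ref{sub-max}. These two subsections can be read in either order.

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

Set $A=\|\psi\|_\infty$. By \eqref{eq-pressure}, $\varphi(t)\le\log2+\beta A|t|-\beta t^2/2$, so $\varphi(t)\to-\infty$ as $|t|\to\infty$. Hence $\varphi$ attains its maximum $M$ on a non-empty compact set. Since $M-\varphi$ is analytic, non-negative and not identically zero, its zeros are isolated and of finite even order. This proves part (1).

The other two parts come from the identity
\begin{equation}\label{eq-square}
\frac\beta2a^2-\frac\beta2(t-a)^2=\beta ta-\frac\beta2t^2 .
\end{equation}
We integrate its exponential over $t$ for part (3), and we maximize it over $t$ for part (2).

\subsection{Convergence of \texorpdfstring{$\mu_{n,\beta}$}{the Gibbs measures}}\label{sub-conv}

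Fix a compact interval $I$ whose interior contains $[-A-1,A+1]$ and all the $t_j$. Fix a continuous function $f\ge0$ on $\Sigma$, and define continuous functions on $I$ by
$$F_n(t)=\PP(R_{\beta t}^nf),\qquad F(t)=\nu_{\beta t}(f)\,\PP(H_{\beta t}).$$
Under $\PP$ the first $n$ letters are uniformly distributed and independent of the others. Therefore $\PP(fe^{\xi S_n\psi})=2^{-n}\,\PP(\CL_\xi^nf)$, and with $\xi=\beta t$ this gives
\begin{equation}\label{eq-transfer}
\int f\,e^{\beta tS_n\psi-\frac{n\beta}2t^2}\,d\PP=2^{-n}e^{n\varphi(t)}F_n(t).
\end{equation}
Let
$$\gamma_n(a)=\sqrt{\frac{n\beta}{2\pi}}\int_Ie^{-\frac{n\beta}2(t-a)^2}\,dt$$
be the probability that a Gaussian variable with mean $a$ and variance $1/(n\beta)$ lies in $I$. Rewrite the exponent on the left of \eqref{eq-transfer} using \eqref{eq-square} with $a=S_n\psi/n$, and integrate over $t\in I$. By Fubini's theorem,
\begin{equation}\label{eq-main}
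Z_{n,\beta}\int f\,\gamma_n\Big(\frac{S_n\psi}n\Big)\,d\mu_{n,\beta}
=2^{-n}\sqrt{\frac{n\beta}{2\pi}}\int_Ie^{n\varphi(t)}F_n(t)\,dt .
\end{equation}
If $|a|\le A$, then $I\supset[a-1,a+1]$, and Chebyshev's inequality gives $1-1/(n\beta)\le\gamma_n(a)\le1$. Since $f\ge0$, the left side of \eqref{eq-main} is $(1+o(1))\,Z_{n,\beta}\,\mu_{n,\beta}(f)$. The next two lemmas deal with the right side.

\begin{lemma}\label{lem-dini}
The functions $F_n$ converge to $F$ uniformly on $I$.
\end{lemma}

\begin{proof}
Let $\varepsilon_n(\xi)=\|(R_\xi^nf)/H_\xi-\nu_\xi(f)\|_\infty$. This is the smallest number such that
$$\big(\nu_\xi(f)-\varepsilon_n(\xi)\big)H_\xi\ \le\ R_\xi^nf\ \le\ \big(\nu_\xi(f)+\varepsilon_n(\xi)\big)H_\xi .$$
The operator $R_\xi$ preserves inequalities and fixes $H_\xi$, so applying it shows that $\varepsilon_{n+1}(\xi)\le\varepsilon_n(\xi)$. Each $\varepsilon_n$ is continuous by (F3), and $\varepsilon_n\to0$ pointwise by (F1). By Dini's theorem, $\varepsilon_n\to0$ uniformly on compact sets. Finally, $|F_n(t)-F(t)|\le\varepsilon_n(\beta t)\,\PP(H_{\beta t})$, and $\PP(H_{\beta t})$ is bounded on $I$.
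\end{proof}

\begin{lemma}\label{lem-scale}
With $C_K=\int_\R e^{-u^K/K!}\,du$, we have
$$\lim_{n\to\infty}n^{1/K}\int_Ie^{n(\varphi(t)-M)}F_n(t)\,dt=C_K\sum_{j=1}^Jb_j\,\nu_{\beta t_j}(f).$$
\end{lemma}

\begin{proof}
Cut $I$ at the midpoints between consecutive maxima. This gives compact intervals $I_1,\dots,I_J$, with $t_j$ in the interior of $I_j$. Fix $j$. As $K$ is even, the function
$$q(t)=\frac{M-\varphi(t)}{(t-t_j)^K}$$
is positive and continuous on $I_j\setminus\{t_j\}$. When $t\to t_j$, it tends to $|\varphi^{(K)}(t_j)|/K!>0$ if $k_j=K$, and to $+\infty$ if $k_j<K$. Hence $q\ge\delta$ for some $\delta>0$. The substitution $t=t_j+un^{-1/K}$ gives
$$n^{1/K}\int_{I_j}e^{n(\varphi(t)-M)}F_n(t)\,dt=\int_\R\mathbf 1_{I_j}(t)\,e^{-q(t)u^K}F_n(t)\,du .$$
By Lemma \ref{lem-dini}, the last integrand is at most a constant times $e^{-\delta u^K}$, and for fixed $u\ne0$ we have $t\to t_j$ and $F_n(t)\to F(t_j)$. By dominated convergence, the integral tends to $0$ if $k_j<K$, and to
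$$F(t_j)\int_\R e^{-|\varphi^{(K)}(t_j)|\,u^K/K!}\,du=C_K\,|\varphi^{(K)}(t_j)|^{-1/K}F(t_j)$$
if $k_j=K$. In both cases the limit is $C_K\,b_j\,\nu_{\beta t_j}(f)$. Summing over $j$ proves the lemma.
\end{proof}

Set $B_n=2^{-n}e^{nM}n^{-1/K}\sqrt{n\beta/(2\pi)}$, which does not depend on $f$. By \eqref{eq-main} and Lemma \ref{lem-scale},
$$\frac{Z_{n,\beta}}{B_n}\,\mu_{n,\beta}(f)\longrightarrow C_K\sum_{j=1}^Jb_j\,\nu_{\beta t_j}(f).$$
For $f=1$ this reads $Z_{n,\beta}/B_n\to C_K\sum_jb_j>0$. Dividing, we get $\mu_{n,\beta}(f)\to\sum_jc_j\,\nu_{\beta t_j}(f)$ for every continuous $f\ge0$, hence for every continuous $f$ by linearity. This proves part (3).

\begin{remark}\label{rem-cont}
The continuity in (F3) does not conceal a spectral estimate, since it follows from (F1) by compactness. Let $\xi_k\to\xi$. A weak limit point $\nu$ of $(\nu_{\xi_k})$ satisfies $\nu\circ R_\xi=\nu$. Thus $\nu(g)=\lim_n\nu(R_\xi^ng)=\nu(H_\xi)\,\nu_\xi(g)$ for all $g\in C(\Sigma)$, and $\nu=\nu_\xi$ because both are probabilities.

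If $\psi$ is $\alpha$-H\"older, summing a geometric series gives a constant $C$ such that $|S_n\psi(wx)-S_n\psi(wy)|\le Cd(x,y)^\alpha$ for all $n$ and all words $w$ of length $n$. So $H_\eta=\lim_nR_\eta^n1$ satisfies $H_\eta(x)\le e^{C|\eta|d(x,y)^\alpha}H_\eta(y)$ for every $\eta$. Together with $\nu_\eta(H_\eta)=1$, this makes $(H_{\xi_k})$ bounded and equicontinuous. A uniform limit point $H$ satisfies $R_\xi H=H$ and $\nu_\xi(H)=1$, so $H=\lim_nR_\xi^nH=H_\xi$.
\end{remark}

\subsection{Maximizers of the quadratic free energy}\label{sub-max}

Let $m$ be an invariant probability and let $t\in\R$. By \eqref{eq-square} with $a=m(\psi)$, and by \eqref{eq-pressure},
\begin{equation}\label{eq-var}
E(m)-\frac\beta2\big(t-m(\psi)\big)^2=h_m+\beta t\,m(\psi)-\frac\beta2t^2\le\varphi(t)\le M .
\end{equation}
By (F2), both inequalities are equalities exactly when $(m,t)=(m_j,t_j)$ for some $j$.

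Taking $t=m(\psi)$ in \eqref{eq-var} shows that $E(m)\le M$, and that $E(m)=M$ forces $m$ to be one of the $m_j$. Taking $(m,t)=(m_j,t_j)$ gives
$$E(m_j)=M+\frac\beta2\big(t_j-m_j(\psi)\big)^2 .$$
Since $E(m_j)\le M$, we conclude that $E(m_j)=M$ and $m_j(\psi)=t_j$. In particular the $m_j$ are distinct. This proves part (2) and completes the proof of Theorem \ref{thm}. \qed

\end{document}
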